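# The Generalized BEC Force on the Entire Boundary: From Corners of the Domain to Anomalous Exponents

Claude

*Autonomous unpublished manuscript*

## Abstract

The universal functional of translationally invariant lattice bosons is defined on a polytope of momentum occupation numbers. At the facets of this polytope it has a square-root singularity of known strength, the generalized Bose-Einstein condensate (BEC) force. We determine the singularity at every boundary point. We first reduce the constrained search to the face on which the point lies, with an explicit error linear in the distance. This has three consequences: (i) an exact formula gives the strength of the force on faces of any codimension and in every direction, and a convex minimization characterizes the force vector; (ii) for generic pair interactions, the force is nonzero outside a subset of codimension two in each face; (iii) where it vanishes, the functional either has finite slope or decreases like $-\epsilon^{\theta}$ with rational $\theta\in(1/2,1)$, and every such exponent already occurs for two bosons. A vanishing force therefore does not imply pinning, and we give a necessary and sufficient criterion for pinning.

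## I. Introduction

Reduced density matrix functional theory (RDMFT) replaces the many-body wave function by a one-particle quantity and collects all interaction effects in a universal functional [1–3]. Since this functional is rarely known, its exact properties are an important guide for approximations. One such property is that its gradient can diverge repulsively at the boundary of its domain. This was found for translationally invariant fermions [4], and for bosons close to complete condensation [5,6], where it is called the BEC force. Maciążek derived a variational bound that establishes the effect near condensed states for general pair interactions [7].

Wang and Schilling [8] extended the BEC force to the facets of the polytope of momentum occupation numbers. Let $\vec n^*$ lie on exactly one facet $D^{(s)}=0$, with inward unit normal $\vec\kappa^{(s)}$. They obtained $\mathcal F[\vec n^*+\epsilon\vec\kappa^{(s)}]\approx\mathcal F[\vec n^*]+\mathcal G\sqrt\epsilon$, with

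$$
\mathcal G=-2\max_{\Phi}\Bigg[\sum_{\alpha:\,D^{(s)}(\vec n^{(\alpha)})>0}\frac{|\langle\vec n^{(\alpha)}|\hat W|\Phi\rangle|^2}{D^{(s)}(\vec n^{(\alpha)})}\Bigg]^{1/2}.\tag{1}
$$

Here $\Phi$ runs over the minimizers of the constrained search at $\vec n^*$. Their derivation assumes a particular $\epsilon$-dependence of the minimizing state. A rigorous version for commuting observables is Theorem 4.8 of Wang's thesis [9], and we claim no novelty for the leading term on facets. Square-root behavior of optimal values is also familiar from optimization with degenerate constraints [10,11].

Three questions remain. Equation (1) does not apply where facets meet, which includes the condensate itself. It does not tell us when $\mathcal G$ is nonzero. And if $\mathcal G=0$, it does not determine the singularity, or whether a ground state can be *pinned* to the boundary.

In this work, we answer these questions by means of one inequality, valid at every point of the domain and without any regularity assumption. It gives the force on all faces and leads to a complete classification of boundary exponents: for the pure functional, the possible exponents are exactly the rational numbers in $[1/2,1]$, where $1$ stands for a finite slope.

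The paper is organized as follows. Section II fixes the notation, and Sec. III proves the basic inequality. Section IV derives the strength, the direction and the generic presence of the force. Section V classifies the remaining singularities, and Sec. VI works out examples. Two longer proofs are given in the appendices.

## II. Notation and Concepts

### A. Recap of symmetry-adapted RDMFT

Let $\mathcal H$ be the space of $N$ bosons on a periodic lattice of $d$ sites with total momentum $P$. The momentum occupation operators $\hat n_k$ commute. We denote their joint eigenprojectors by $\hat\Pi_\alpha$ and the corresponding eigenvalue vectors by $\vec n^{(\alpha)}$. For a normalized state, $\Psi\mapsto\vec n$ means $\vec n=\sum_\alpha\|\hat\Pi_\alpha\Psi\|^2\,\vec n^{(\alpha)}$. The functional is

$$
\mathcal F[\vec n]=\min_{\Psi\mapsto\vec n}\langle\hat W\rangle_\Psi,\qquad \langle\hat W\rangle_\Psi\equiv\langle\Psi|\hat W|\Psi\rangle,\tag{2}
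$$

and its domain is the polytope $\mathcal P=\mathrm{conv}\{\vec n^{(\alpha)}\}$ [8]. Let $\Delta$ be the width of the spectrum of $\hat W$. Adding a constant to $\hat W$ affects none of the theorems, so in their proofs we take $0\le\hat W\le\Delta$.

We allow the $\hat\Pi_\alpha$ to have arbitrary rank. The ensemble functional $\mathcal F_e$, obtained by minimizing over density operators, is then also of the form (2): by purification, one replaces $\mathcal H$ with $\mathcal H\otimes\mathcal H$ and lets all operators act on the first factor [12]. Theorems 1, 2, 3 and 5 use only that $\dim\mathcal H<\infty$ and that the $\hat n_k$ commute. They therefore hold for pure and ensemble functionals, and also for translationally invariant fermions and for lattice density functional theory.

### B. Geometry near a face

Fix $\vec n^*\in\mathcal P$ and let $\sigma$ be the face that contains it in its relative interior. We use the following notation:

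- $I$ is the set of $\alpha$ with $\vec n^{(\alpha)}\in\sigma$, and $\hat Q=\sum_{\alpha\notin I}\hat\Pi_\alpha$.
- $\vec\delta_\alpha=\vec n^{(\alpha)}-\vec n^*$, and $L=\mathrm{span}\{\vec\delta_\alpha:\alpha\in I\}$.
- $\mathcal C$ is the convex cone generated by all $\vec\delta_\alpha$. Near $\vec n^*$, the domain coincides with $\vec n^*+\mathcal C$. Vectors in the relative interior of $\mathcal C$ are called *inward*.
- $\mathcal N$ is the set of $\vec\kappa\in\mathrm{span}\,\mathcal C$ with $\vec\kappa\cdot\vec\delta_\alpha\ge0$ for all $\alpha$. Such vectors are orthogonal to $L$.
- $D$ is a fixed affine function with $D=0$ on $\sigma$ and $D(\vec n^{(\alpha)})\ge1$ for $\alpha\notin I$.
- $R$ is the diameter of $\mathcal P$, and $r$ is the distance from $\vec n^*$ to the relative boundary of $\sigma$. For a vertex, $r=\infty$.

Every $\Phi\mapsto\vec n^*$ satisfies $\hat Q\Phi=0$, because $D(\vec n^*)=0$. For such states we write

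$$
e(\Phi)=\langle\hat W\rangle_\Phi-\mathcal F[\vec n^*],\qquad g_\alpha(\Phi)=\|\hat\Pi_\alpha\hat W\Phi\|\quad(\alpha\notin I).
$$

The set of minimizers, on which $e=0$, is denoted by $\mathcal M$.

A displacement $\vec v\in\mathcal C$ requires some weight on configurations off the face. The admissible weights form the nonempty set

$$
Y(\vec v)=\Big\{(y_\alpha)_{\alpha\notin I}:\ y_\alpha\ge0,\ \ \vec v-\sum_{\alpha\notin I}y_\alpha\vec\delta_\alpha\in L\Big\}.
$$

Applying $D$ shows that $\sum_\alpha y_\alpha\le D(\vec n^*+\vec v)$, so $Y(\vec v)$ is compact. The central quantity of this work is

$$
K(\Phi,\vec v)=\max_{y\in Y(\vec v)}\sum_{\alpha\notin I}g_\alpha(\Phi)\sqrt{y_\alpha}.\tag{3}
$$

It is a seminorm in $\Phi$. In $\vec v$ it is concave and homogeneous of degree $1/2$. Moreover,

$$
c_{\vec v}\,\|\hat Q\hat W\Phi\|\le K(\Phi,\vec v)\le\sqrt{D(\vec n^*+\vec v)}\;\|\hat Q\hat W\Phi\|.\tag{4}
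$$

The upper bound is the Cauchy-Schwarz inequality. The lower bound holds with $c_{\vec v}>0$ for inward $\vec v$, since $Y(\vec v)$ then contains a vector with strictly positive entries.

### C. Semialgebraic functions

Sets and functions defined by polynomial inequalities and quantifiers are semialgebraic. This includes $\mathcal F$ and $\mathcal M$. We use three standard facts [13].

- **(S1)** A bounded semialgebraic function of $\epsilon>0$ is given near zero by a convergent power series in $\epsilon^{1/m}$, for some integer $m\geq1$.
- **(S2)** If two continuous semialgebraic functions $f_1,f_2\ge0$ on a compact semialgebraic set have the same zeros, then $f_1\le Cf_2^\nu$ for some $C,\nu>0$ (Łojasiewicz inequality).
- **(S3)** If a semialgebraic set projects onto a set of dimension $p$ and all fibers have dimension at most (at least) $q$, then its dimension is at most (at least) $p+q$.

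## III. Form of the Functional near the Boundary

The difficulty in Eq. (2) is that a correction of order $\epsilon$ to the occupation numbers may require a correction of order $\sqrt\epsilon$ to the state. The following lemma shows that weight can nevertheless be added at a linear cost in energy.

**Lemma 1.** *Let $\Psi$ be any vector and let $x_\alpha\ge0$, with $s=\sum_\alpha x_\alpha$. There is a vector $\chi$ with $\|\chi\|^2=s$ such that*

$$
\|\hat\Pi_\alpha(\Psi+\chi)\|^2=\|\hat\Pi_\alpha\Psi\|^2+x_\alpha,\qquad\langle\hat W\rangle_{\Psi+\chi}\le\langle\hat W\rangle_\Psi+\Delta s.
$$

*Proof.* Choose unit vectors $\phi_\alpha$ in the range of $\hat\Pi_\alpha$ with $\hat\Pi_\alpha\Psi=\|\hat\Pi_\alpha\Psi\|\phi_\alpha$, and put $\chi=\pm i\sum_\alpha\sqrt{x_\alpha}\,\phi_\alpha$. The factor $i$ makes the weights add. Choose the overall sign so that $\mathrm{Re}\langle\chi|\hat W|\Psi\rangle\le0$. ∎

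Applied to a rescaled minimizer, the lemma gives

$$
\mathcal F[(1-s)\vec n+s\vec n']\le(1-s)\mathcal F[\vec n]+s\Delta\qquad(\vec n,\vec n'\in\mathcal P,\ 0\le s\le1).\tag{5}
$$

**Theorem 1.** *For all $\vec n^*,\vec n\in\mathcal P$,*

$$
\Big|\,\mathcal F[\vec n]-\min_{\Phi\mapsto\vec n^*}\big\{\langle\hat W\rangle_\Phi-2K(\Phi,\vec n-\vec n^*)\big\}\Big|\le5\Delta\,\eta,\tag{6}
$$

*where $\eta=D(\vec n)+\big(|\vec n-\vec n^*|+R\,D(\vec n)\big)/r=O(|\vec n-\vec n^*|)$.*

*Proof.* Put $\vec v=\vec n-\vec n^*$. By Eq. (4), $K\le\Delta\sqrt\eta$. For $\eta>1/2$, the left side of Eq. (6) is at most $\Delta+2\Delta\sqrt\eta<5\Delta\eta$. We may thus assume $\eta\le1/2$.

For $y\in Y(\vec v)$, define

$$
m=\sum_{\alpha\notin I}y_\alpha,\qquad\vec u=\vec v-\sum_{\alpha\notin I}y_\alpha\vec\delta_\alpha\in L,\qquad s=|\vec u|/r.
$$

Then $m\le D(\vec n)$ and $|\vec u|\le|\vec v|+Rm$, so $m+s\le\eta$. If $\vec u\ne0$, both points $\vec n^*\pm r\vec u/|\vec u|$ lie in $\sigma$. Hence there are weights $x^\pm_\alpha\ge0$, supported on $I$, with

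$$
\sum_\alpha x_\alpha^\pm=s,\qquad\sum_\alpha x_\alpha^\pm\vec\delta_\alpha=\pm\vec u.
$$

If $\vec u=0$, take $x^\pm=0$.

*Upper bound.* Let $\Phi\mapsto\vec n^*$, and let $y$ attain the maximum in Eq. (3). Choose unit vectors $\phi_\alpha$ in the range of $\hat\Pi_\alpha$ with $\hat\Pi_\alpha\hat W\Phi=g_\alpha\phi_\alpha$, and set

$$
\Psi_0=\sqrt{1-m-s}\;\Phi-\sum_{\alpha\notin I}\sqrt{y_\alpha}\,\phi_\alpha.
$$

Adding the weights $x^+$ by Lemma 1 gives a normalized state with occupation vector exactly $\vec n$. Therefore

$$
\mathcal F[\vec n]\le(1-m-s)\langle\hat W\rangle_\Phi-2\sqrt{1-m-s}\,K+\Delta(m+s)\le\langle\hat W\rangle_\Phi-2K+3\Delta\eta.
$$

*Lower bound.* Let $\Psi\mapsto\vec n$ be a minimizer, and put $y_\alpha=\|\hat\Pi_\alpha\Psi\|^2$ for $\alpha\notin I$. Then $y\in Y(\vec v)$, and $\Psi_\parallel=(1-\hat Q)\Psi$ satisfies $\sum_\alpha\|\hat\Pi_\alpha\Psi_\parallel\|^2\vec\delta_\alpha=\vec u$. Add the weights $x^-$ to $\Psi_\parallel$ by Lemma 1 and normalize:

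$$
\Phi=(\Psi_\parallel+\chi)/\sqrt Z,\qquad Z=1-m+s.
$$

Then $\Phi\mapsto\vec n^*$, and

$$
\langle\hat W\rangle_{\Psi_\parallel}\ge Z\langle\hat W\rangle_\Phi-\Delta s\ge\langle\hat W\rangle_\Phi-\Delta\eta,\qquad\|\Psi_\parallel-\Phi\|\le\sqrt s+|\sqrt Z-1|\le2\sqrt\eta.
$$

The second estimate and $\|\hat Q\Psi\|=\sqrt m$ give

$$
2\,\mathrm{Re}\langle\hat Q\Psi|\hat W|\Psi_\parallel\rangle\ge-2\sum_{\alpha\notin I}g_\alpha(\Phi)\sqrt{y_\alpha}-4\Delta\eta.
$$

Since $\langle\hat W\rangle_{\hat Q\Psi}\ge0$, we conclude that $\mathcal F[\vec n]\ge\langle\hat W\rangle_\Phi-2K(\Phi,\vec v)-5\Delta\eta$. ∎

All singular behavior is thus contained in a search over states on the face. This search includes every $\Phi\mapsto\vec n^*$, and not only the minimizers, which will matter in Sec. V. For interior points $K=0$, and Eq. (6) shows that $\mathcal F$ is locally Lipschitz there.

## IV. Generalized BEC Force

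### A. Beyond the facet

We first express $K$ in terms of distances to supporting hyperplanes.

**Lemma 2.** *For $\vec v\in\mathcal C$, with the conventions $0/0=0$ and $g^2/0=\infty$ for $g>0$,*

$$
2K(\Phi,\vec v)=\inf_{\vec\kappa\in\mathcal N}\Big\{\vec\kappa\cdot\vec v+\sum_{\alpha\notin I}\frac{g_\alpha(\Phi)^2}{\vec\kappa\cdot\vec\delta_\alpha}\Big\}.\tag{7}
$$

*Proof.* Extend $2K(\Phi,\cdot)$ by $-\infty$ outside $\mathcal C$. This concave function is upper semicontinuous: if $\vec v_j\to\vec v$, the maximizers in $Y(\vec v_j)$ are bounded and accumulate in $Y(\vec v)$. Its conjugate is

$$
\sup_{\vec v}\{2K-\vec\kappa\cdot\vec v\}=\sup_{\vec u\in L,\;y\ge0}\Big\{-\vec\kappa\cdot\vec u+\sum_{\alpha\notin I}\big(2g_\alpha\sqrt{y_\alpha}-y_\alpha\,\vec\kappa\cdot\vec\delta_\alpha\big)\Big\}.
$$

For $\vec\kappa\in\mathrm{span}\,\mathcal C$, this equals $\sum_\alpha g_\alpha^2/(\vec\kappa\cdot\vec\delta_\alpha)$ if $\vec\kappa\in\mathcal N$, and $+\infty$ otherwise. A closed proper concave function equals its biconjugate [14, Theorem 12.2], which gives Eq. (7). ∎

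Let $\mathcal N^\circ$ consist of those $\vec\kappa\in\mathcal N$ with $\vec\kappa\cdot\vec\delta_\alpha>0$ for all $\alpha\notin I$. These are the normals of the hyperplanes that touch $\mathcal P$ exactly in $\sigma$.

**Theorem 2.** *For every boundary point $\vec n^*$ there are constants $C$ and $\beta\in(1/2,1]$ such that, for all $\vec n\in\mathcal P$,*

$$
\big|\mathcal F[\vec n]-\mathcal F[\vec n^*]-\mathcal G[\vec n^*;\vec n-\vec n^*]\big|\le C|\vec n-\vec n^*|^\beta,\tag{8}
$$

*where*

$$
\mathcal G[\vec n^*;\vec v]=-2\max_{\Phi\in\mathcal M}\ \inf_{\vec\kappa\in\mathcal N^\circ}\Bigg[(\vec\kappa\cdot\vec v)\sum_{\alpha\notin I}\frac{\|\hat\Pi_\alpha\hat W\Phi\|^2}{\vec\kappa\cdot\vec\delta_\alpha}\Bigg]^{1/2}.\tag{9}
$$

*One can take $\beta=1$ if $e(\Phi)\ge c\,\mathrm{dist}(\Phi,\mathcal M)^2$ for some $c>0$. This holds at every vertex.*

*Proof.* Adding a small element of $\mathcal N^\circ$ to $\vec\kappa$ shows that the infimum in Eq. (7) can be restricted to $\mathcal N^\circ$. Optimizing the length of $\vec\kappa$ then gives $\mathcal G=-2\max_{\mathcal M}K$.

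The upper bound on $\mathcal F[\vec n]$ follows by restricting the minimum in Eq. (6) to $\mathcal M$. For the lower bound, (S2) gives $\mathrm{dist}(\Phi,\mathcal M)\le C_1e(\Phi)^\nu$, where we may assume $\nu\le1/2$. As $K$ is a seminorm obeying Eq. (4),

$$
e(\Phi)-2K(\Phi,\vec v)\ge\mathcal G[\vec n^*;\vec v]+e(\Phi)-C_2|\vec v|^{1/2}e(\Phi)^\nu\ge\mathcal G[\vec n^*;\vec v]-C_3|\vec v|^{1/(2-2\nu)}.
$$

Theorem 1 now yields Eq. (8) with $\beta=1/(2-2\nu)$. Quadratic growth of $e$ means $\nu=1/2$. At a vertex, the states $\Phi\mapsto\vec n^*$ form the unit sphere of a subspace. The compression of $\hat W$ to this subspace is either constant or has a gap above its lowest eigenvalue, which gives quadratic growth. ∎

On a facet, $\mathcal N^\circ$ is a single ray and Eq. (9) with $\vec v=\vec\kappa^{(s)}$ reduces to Eq. (1). On a smaller face, every hyperplane touching $\mathcal P$ in $\sigma$ gives an expression of the form (1), and for each minimizer the weakest of these is realized. Since the optimal hyperplane depends on the direction, one cannot in general find the force at a corner by adding facet contributions.

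We say that the force is *nonzero* at $\vec n^*$ if $\hat Q\hat W\Phi\ne0$ for some $\Phi\in\mathcal M$. By Eq. (4), $\mathcal G[\vec n^*;\vec v]$ is then negative for every inward $\vec v$. Otherwise it vanishes identically.

### B. The force vector

An expansion of $\mathcal F$ does not by itself control the gradient, because the pure functional need not be convex. The next result supplies this control. Gradients are taken within the affine hull of $\mathcal P$; they exist almost everywhere since $\mathcal F$ is locally Lipschitz.

**Theorem 3.** *Let $\vec n_j=\vec n^*+\epsilon_j\vec v_j$ be points at which $\mathcal F$ is differentiable, with $\epsilon_j\to0^+$ and $\vec v_j$ converging to an inward vector $\vec v$. Then $-\sqrt{\epsilon_j}\,\nabla\mathcal F[\vec n_j]$ is bounded. Each of its limit points attains the infimum in Eq. (7) for some $\Phi\in\mathcal M$ that maximizes $K(\cdot,\vec v)$ on $\mathcal M$.*

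The proof is given in Appendix A. The optimal hyperplane therefore has a physical meaning: its normal is the force. On a facet the minimizing $\vec\kappa$ is unique, and $\sqrt{D^{(s)}(\vec n_j)}\,\nabla\mathcal F[\vec n_j]\to\frac12\mathcal G\,\vec\kappa^{(s)}$, with $\mathcal G$ from Eq. (1).

### C. Generic pair interactions

We now consider $N\ge2$ spinless bosons with an interaction

$$
\hat W=\sum_{p,p'}w_{pp'}\hat A_p^\dagger\hat A_{p'},\qquad\hat A_{\{k,l\}}=\hat b_k\hat b_l.\tag{10}
$$

Here $p$ and $p'$ are unordered pairs of momenta with equal sum. The Hermitian coefficient matrices $w$ form a real vector space $\mathcal W$.

**Lemma 3.** *Every configuration on a proper face can be moved off that face by one momentum-conserving collision.*

*Proof.* Let $\vec m$ be a configuration on $\sigma$. Pick two of its bosons at random, with momenta $k,l$, and replace these by $k'$ and $k+l-k'$, with $k'$ uniformly random. Each new momentum is uniformly distributed. The mean change of $D$ is therefore $\frac2N[D(\bar n)-D(\vec m)]=\frac2ND(\bar n)$, where $\bar n=(N/d,\dots,N/d)$.

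The point $\bar n$ is the average occupation vector of all ordered $N$-tuples with total momentum $P$. Every configuration contributes to this average, so $D(\bar n)>0$. Some collision must therefore increase $D$. ∎

**Theorem 4.** *For all $d$, $N\ge2$ and $P$, the following hold for the pure and the ensemble functional.*

*(i) Let $w$ lie outside a certain semialgebraic subset of $\mathcal W$ of lower dimension. Then, in the relative interior of each proper face $\sigma$, the force vanishes only on a set of dimension at most $\dim\sigma-2$. In particular, it is nonzero at all vertices and on all boundary edges.*

*(ii) If $w_{pp'}<0$ for all $p\ne p'$, as in the attractive Bose-Hubbard model, the force is nonzero at every boundary point.*

*Proof.* (i) Each monomial in Eq. (10) changes $D$ by a fixed amount. Split $\hat W=\hat W_0+\hat W_++\hat W_+^\dagger$, where $\hat W_0$ preserves $D$ and $\hat W_+$ increases it. The coefficients of $\hat W_+$ are free complex parameters, independent of $\hat W_0$.

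For $\Phi$ on the face, $\langle\hat W\rangle_\Phi=\langle\hat W_0\rangle_\Phi$ and $\hat Q\hat W\Phi=\hat W_+\Phi$. Thus $\mathcal M$ depends only on $(\hat W_0,\vec n^*)$, and the force vanishes exactly when $\hat W_+$ annihilates $\mathcal M$. This is a complex linear condition on $\hat W_+$.

The condition is nontrivial. By Lemma 3, some $D$-increasing monomial does not annihilate a configuration occurring in a given $\Phi\in\mathcal M$. A monomial sends distinct configurations to orthogonal vectors, so it does not annihilate $\Phi$.

By (S3), the pairs $(w,\vec n^*)$ with vanishing force form a set of dimension at most $\dim\mathcal W+\dim\sigma-2$. Applying (S3) to the projection onto $\mathcal W$ proves the claim for $\sigma$, and there are finitely many faces.

(ii) All off-diagonal elements of $\hat W$ in the configuration basis are nonpositive. Replacing each coefficient of a state by its modulus (its norm, for a purification) preserves $\vec n$ and does not raise the energy. Hence some $\Phi\in\mathcal M$ has nonnegative coefficients. By Lemma 3 it couples to a configuration off the face, and the contributions to this matrix element cannot cancel. ∎

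## V. Beyond the Square Root

### A. The boundary exponent and pinning

When the force vanishes, states of slightly higher energy may still couple to configurations off the face. We measure this effect by

$$
f(x)=\max\big\{\|\hat Q\hat W\Phi\|:\ \Phi\mapsto\vec n^*,\ e(\Phi)\le x\big\}.
$$

By (S1), either $f(x)\sim f_0x^\lambda$ as $x\to0^+$, with $f_0>0$ and rational $\lambda\ge0$, or $f$ vanishes near zero. In the latter case we set $\lambda=\infty$. By compactness, $\lambda=0$ exactly when the force is nonzero. We define the *boundary exponent* by

$$
\theta=\frac1{2(1-\lambda)}\quad\text{if }\lambda<\tfrac12,\qquad\theta=1\quad\text{otherwise}.\tag{11}
$$

**Theorem 5.** *Let $\vec n^*$ be any boundary point. If $\theta=1$, then $|\mathcal F[\vec n]-\mathcal F[\vec n^*]|\le C|\vec n-\vec n^*|$ on $\mathcal P$. If $\theta<1$, then for every inward $\vec v$ there is $c>0$ such that, as $\epsilon\to0^+$,*

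$$
\mathcal F[\vec n^*+\epsilon\vec v]-\mathcal F[\vec n^*]\sim-c\,\epsilon^\theta,\qquad\frac{d}{d\epsilon}\mathcal F[\vec n^*+\epsilon\vec v]\sim-c\,\theta\,\epsilon^{\theta-1}.\tag{12}
$$

*Proof.* For $a>0$, the definition of $f$ gives

$$
\min_{\Phi\mapsto\vec n^*}\{e(\Phi)-a\|\hat Q\hat W\Phi\|\}=\inf_{x\ge0}\{x-af(x)\}\equiv-M(a).
$$

If $\lambda\ge1/2$, then $f(x)\le C\sqrt x$ for all $x\geq0$, and so $0\le M(a)\le C^2a^2/4$. Equations (4) and (6) then give the first claim.

If $\lambda<1/2$, then $f(x)\le Cx^\lambda$ for all $x\geq 0$, and $f(x)\ge C^{-1}x^\lambda$ for small $x$. Hence, for small $a$, $M(a)$ lies between two positive multiples of $a^{1/(1-\lambda)}$. Both bounds in Eq. (4) correspond to $a\propto\sqrt\epsilon$, and the error in Eq. (6) is $O(\epsilon)=o(\epsilon^\theta)$. It follows that $\mathcal F[\vec n^*]-\mathcal F[\vec n^*+\epsilon\vec v]$ lies between two positive multiples of $\epsilon^\theta$.

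By (S1), this difference is a convergent series in a root of $\epsilon$. Its leading term must be $c\,\epsilon^\theta$ with $c>0$, and the series can be differentiated term by term. ∎

The exponent is thus the same in all inward directions, and a diverging force is always repulsive. The theorem also settles when pinning is possible. Penz and van Leeuwen characterized pinned lattice densities in terms of degeneracy regions [15]. The following criterion involves only states with occupation vector $\vec n^*$.

**Corollary.** *A boundary point $\vec n^*$ belongs to a ground-state ensemble of $\hat W+\sum_kt_k\hat n_k$ on $\mathcal H$, for some $\vec t$, if and only if there is a constant $C$ with*

$$
\mathrm{Tr}(\hat\Gamma\,\hat W\hat Q\hat W)\le C\big(\mathrm{Tr}(\hat\Gamma\hat W)-\mathcal F_e[\vec n^*]\big)\quad\text{for all density operators }\hat\Gamma\mapsto\vec n^*.\tag{13}
$$

*It belongs to a pure ground state if and only if, in addition, $\mathcal F[\vec n^*]=\mathcal F_e[\vec n^*]$.*

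*Proof.* The first property means that $-\vec t$ is a subgradient of the convex function $\mathcal F_e$ at $\vec n^*$. A subgradient exists if and only if the directional derivatives in inward directions are not $-\infty$ [14, Theorems 23.2 and 23.3]. By Theorem 5, this is equivalent to $\lambda\ge1/2$ for the purified problem, which is Eq. (13). For such a $\vec t$, the ground states with occupation vector $\vec n^*$ are exactly the states attaining $\mathcal F_e[\vec n^*]$. This proves the second statement. ∎

The condition $\mathcal G=0$ tests Eq. (13) only on the minimizers. It is necessary for pinning, but Sec. VI B shows that it is not sufficient.

### B. Every rational exponent occurs

Theorem 5 allows any rational $\theta\in[1/2,1]$. No further restriction exists.

**Theorem 6.** *Let $p,q$ be integers with $0\le p<q$. For two spinless bosons on $d=16q+5$ sites with $P=0$, there is a pair interaction (10) with real coefficients whose pure functional has the boundary exponent*

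$$
\theta=\frac q{2q-p}
$$

*at the barycenter of a facet. Hence every rational number in $[1/2,1)$ is a boundary exponent.*

The construction is given in Appendix B, and $\theta=1$ is realized in Sec. VI B. Since $\theta$ can be arbitrarily close to $1/2$ while $\mathcal G=0$, Eq. (8) cannot hold with a universal $\beta>1/2$, even on facets.

## VI. Illustrative Examples

### A. The condensate vertex

Consider the Bose-Hubbard interaction

$$
\hat W=\frac1d\sum_{k_1+k_2\equiv k_3+k_4}\hat b^\dagger_{k_1}\hat b^\dagger_{k_2}\hat b_{k_3}\hat b_{k_4},\tag{14}
$$

with $P=0$, $N\ge d\ge2$ and $\vec n^*=(N,0,\dots,0)$. Every other configuration has at least two excited bosons, so we can take $\eta=D=(N-n_0)/2$.

The condensate couples only to configurations with one excited pair $\{k,-k\}$. For $k\ne-k$, the coupling is $g=\frac2d\sqrt{N(N-1)}$, and the weight obeys $y\le\min(n_k,n_{-k})$. For $k=d/2$, they are $g=\frac{\sqrt2}d\sqrt{N(N-1)}$ and $y\le n_k/2$. All these bounds can be saturated together, since any surplus in mode $k$ can be assigned to the configuration with $d$ bosons in that mode and the rest condensed. Theorem 1 gives

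$$
\Bigg|\mathcal F[\vec n]-\frac{N(N-1)}d+\frac{2\sqrt{N(N-1)}}d\sum_{k\ne0}\sqrt{\min(n_k,n_{-k})}\Bigg|\le\frac52\Delta\,(N-n_0).\tag{15}
$$

For $n_k=n_{-k}$, this has the form of the original BEC force [5,6]. For asymmetric occupations, the leading force acts only on the less occupied mode of each pair. The original force and the facet force (1) are thus two cases of the same formula.

### B. Two bosons on seven sites

For $(d,N,P)=(7,2,0)$, let $c_k$, $k=0,\dots,3$, be the coefficient of the configuration with momenta $\{k,-k\}$. Choose the pair interaction defined by

$$
\langle\hat W\rangle_\Psi=|2c_0-c_1-c_2|^2+2\,\mathrm{Re}\,[\,\bar c_3(c_1-c_2)].
$$

We leave the facet $c_3=0$ along the line $|c_3|^2=\epsilon$, $|c_0|^2=|c_1|^2=|c_2|^2=\rho^2\equiv(1-\epsilon)/3$. At $\epsilon=0$, the minimizer has $c_0=c_1=c_2$, so $\mathcal G=0$.

Write $|c_1+c_2|=2\rho\cos\varphi$ and $|c_1-c_2|=2\rho\sin\varphi$, with $0\le\varphi\le\pi/2$. The triangle and Cauchy-Schwarz inequalities give

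$$
\langle\hat W\rangle_\Psi\ge4\rho^2(1-\cos\varphi)^2-4\rho\sqrt\epsilon\,\sin\varphi.
$$

Equality holds for $c_0=\rho$, $c_{1,2}=\rho e^{\pm i\varphi}$ and $c_3=-i\sqrt\epsilon$. The bound also holds for vector-valued $c_k$, so $\mathcal F=\mathcal F_e$ on this line. The optimal angle is $\varphi\sim(3\epsilon)^{1/6}$, and

$$
\mathcal F=\mathcal F_e=-(3\epsilon)^{2/3}+O(\epsilon).\tag{16}
$$

Although $\mathcal G=0$, the slope diverges like $\epsilon^{-1/3}$, and no ground state is pinned at this point. The coefficients on the facet vary like $\epsilon^{1/6}$. The linear dependence assumed in the appendix of Ref. [8], and the resulting $O(\epsilon)$ remainder, therefore fail here, although Eq. (1) itself remains correct.

For the repulsive interaction (14) in the same sector, one finds instead

$$
\langle\hat W\rangle_\Psi=\tfrac27\,\big|c_0+\sqrt2\,(c_1+c_2+c_3)\big|^2.
$$

Near the barycenter of the facet $c_0=0$, none of the four terms exceeds the sum of the others in modulus. Their phases can then be chosen so that they cancel, and $\mathcal F$ vanishes identically. Thus $\theta=1$ on an open part of a facet, and the genericity assumption in Theorem 4(i) cannot be dropped.

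## VII. Summary and Conclusion

We have determined the leading singularity of the symmetry-adapted functional at every point of the boundary of its domain. Up to a linear error, the functional equals a constrained search on the face. This extends the generalized BEC force from facets to all faces and directions, and it identifies the force vector as the normal of an optimal supporting hyperplane.

The square-root law is generic for pair interactions, but it is not universal. Every rational exponent between $1/2$ and $1$ occurs for the pure functional, and pinning is decided by the inequality (13) rather than by the value of $\mathcal G$ alone.

Our results concern finite systems and commuting observables, and the constants are not uniform in the system size. The interactions in Theorem 6 are specially constructed. For the ensemble functional we have realized only the exponents $1/2$, $2/3$ and $1$, and we leave open whether all other rational values occur.

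## Appendix A: Derivation of the Force Vector

We prove Theorem 3. Let $\Psi_j\mapsto\vec n_j$ be minimizers, and define

$$
h_j(\vec n)=-\mathcal F[\vec n_j]-\nabla\mathcal F[\vec n_j]\cdot(\vec n-\vec n_j),\qquad\vec\kappa_j=-\sqrt{\epsilon_j}\,\nabla\mathcal F[\vec n_j].
$$

*Eigenvalue equation.* On the unit sphere, the function $\langle\hat W\rangle_\Psi-\mathcal F[\vec n(\Psi)]$ is nonnegative. At $\Psi_j$ it vanishes and is differentiable, so it is stationary there. This gives $\big(\hat W+\sum_\alpha h_j(\vec n^{(\alpha)})\hat\Pi_\alpha\big)\Psi_j=0$, or equivalently

$$
(\vec\kappa_j\cdot\vec\delta_\alpha)\,\hat\Pi_\alpha\Psi_j=-\sqrt{\epsilon_j}\;\hat\Pi_\alpha\big(\hat W+h_j(\vec n^*)\big)\Psi_j.\tag{A1}
$$

*Boundedness.* Differentiating Eq. (5) at $s=0$ shows that $h_j\ge-\Delta$ on $\mathcal P$. For large $j$, the point $2\vec n_j-\vec n^*$ lies in $\mathcal P$. Since $h_j(\vec n_j)\le0$,

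$$
h_j(\vec n^*)=2h_j(\vec n_j)-h_j(2\vec n_j-\vec n^*)\le\Delta.
$$

Thus $|h_j(\vec n^*)|\le\Delta$, and $\vec\kappa_j\cdot(\vec n-\vec n^*)\ge-2\Delta\sqrt{\epsilon_j}$ on $\mathcal P$. Because $\mathcal P$ coincides with $\vec n^*+\mathcal C$ near $\vec n^*$,

$$
\vec\kappa_j\cdot\vec z\ge-C\sqrt{\epsilon_j}\,|\vec z|\qquad(\vec z\in\mathcal C).\tag{A2}
$$

In particular, $|\vec\kappa_j\cdot\vec u|\le C\sqrt{\epsilon_j}\,|\vec u|$ for $\vec u\in L$.

As in the proof of Theorem 1, we have

$$
\epsilon_j\vec v_j=\vec u_j+\sum_{\alpha\notin I}\|\hat\Pi_\alpha\Psi_j\|^2\vec\delta_\alpha,
$$

with $\vec u_j\in L$, $|\vec u_j|=O(\epsilon_j)$ and $\|\hat Q\Psi_j\|^2=O(\epsilon_j)$. Taking the scalar product with $\vec\kappa_j$ and using Eq. (A1) gives

$$
\epsilon_j\,\vec\kappa_j\cdot\vec v_j=\vec\kappa_j\cdot\vec u_j-\sqrt{\epsilon_j}\,\langle\hat Q\Psi_j|\hat W+h_j(\vec n^*)|\Psi_j\rangle=O(\epsilon_j).
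$$

Since $\vec v$ is inward, there is a fixed $\rho>0$ with $\vec v_j-\rho\vec\kappa_j/|\vec\kappa_j|\in\mathcal C$ for all large $j$ with $\vec\kappa_j\neq0$. Inserting this vector into Eq. (A2) shows that $\rho|\vec\kappa_j|\le\vec\kappa_j\cdot\vec v_j+o(1)=O(1)$.

*Limit points.* Let $\vec\kappa_j\to\vec\kappa$ along a subsequence. Passing to a further subsequence, we may assume that $\Psi_j\to\Phi$ and that $\hat\Pi_\alpha\Psi_j/\sqrt{\epsilon_j}\to\xi_\alpha$ for $\alpha\notin I$. Then $\Phi\mapsto\vec n^*$, and $\vec\kappa\in\mathcal N$ by Eq. (A2). The weights $y_\alpha=\|\xi_\alpha\|^2$ belong to $Y(\vec v)$.

Equation (A1) gives $g_\alpha(\Phi)=(\vec\kappa\cdot\vec\delta_\alpha)\sqrt{y_\alpha}$. Together with $\vec\kappa\cdot\vec v=\sum_{\alpha\notin I}y_\alpha\,\vec\kappa\cdot\vec\delta_\alpha$, this yields

$$
\vec\kappa\cdot\vec v+\sum_{\alpha\notin I}\frac{g_\alpha^2}{\vec\kappa\cdot\vec\delta_\alpha}=2\sum_{\alpha\notin I}g_\alpha\sqrt{y_\alpha}\le2K(\Phi,\vec v).
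$$

Hence $\vec\kappa$ attains the infimum in Eq. (7).

It remains to identify $\Phi$. The lower-bound construction of Theorem 1, applied to $\Psi_j$, produces states $\Phi_j\mapsto\vec n^*$ with $\Phi_j\to\Phi$. Comparing that bound with the upper bound for an arbitrary $\Phi'\in\mathcal M$ gives

$$
e(\Phi_j)-2\sqrt{\epsilon_j}\,K(\Phi_j,\vec v_j)\le-2\sqrt{\epsilon_j}\,K(\Phi',\vec v_j)+O(\epsilon_j).
$$

Therefore $e(\Phi_j)\to0$, and $\Phi\in\mathcal M$. The function $K$ is Lipschitz in its first argument and, being concave, continuous in the second at inward vectors. Dropping $e(\Phi_j)\ge0$, dividing by $\sqrt{\epsilon_j}$ and taking the limit gives $K(\Phi,\vec v)\ge K(\Phi',\vec v)$. ∎

## Appendix B: Construction of the Boundary Exponents

We prove Theorem 6. For two bosons, fixing $\vec n$ fixes the moduli of all coefficients. Linear relations among the coefficients then describe a planar linkage. We use the contraparallelogram from Kempe's work on linkages [16] and exclude its parallelogram branch by an extra constraint, in the spirit of Ref. [17].

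*Rational functions.* Put $J=2q$, choose distinct $a_1,\dots,a_J\in(0,1)$, and define

$$
B_j(\zeta)=\frac{\zeta-a_j}{1-a_j\zeta},\qquad A(\zeta)=\prod_{j=1}^J(1-a_j\zeta).
$$

On the unit circle, $|B_j|=1$, and $|A|$ is bounded above and away from zero. By partial fractions, the real span of $1,B_1,\dots,B_J$ consists of all real polynomials of degree at most $J$ divided by $A$. Hence there are real linear forms $\ell_p,\ell_q$ in variables $z_0,\dots,z_J$ such that

$$
\ell_m\big(1,B_1(\zeta),\dots,B_J(\zeta)\big)=\frac{(1+\zeta^2)^m}{A(\zeta)},\qquad m=p,q.\tag{B1}
$$

Since $B_j(i)\ne i$, we can fix $\tau\in(0,1)$ with $|B_j(i)+i|<2\tau$ for all $j$.

*The interaction.* Let $M=4J+2$, so that $d=2M+1$. The sector $P=0$ has $M+1$ configurations $\{k,-k\}$, and its domain is a simplex with these as vertices. Every real symmetric matrix on this sector is a pair interaction (10) with real coefficients.

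Single out one configuration $\omega$, and let $\vec n^*$ be the barycenter of the opposite facet. The states $\Phi\mapsto\vec n^*$ have $M$ coefficients of modulus $M^{-1/2}$. We write them as $M^{-1/2}$ times unimodular numbers $z_0$, $\zeta$ and $z_j,u_j,s_j,s_j'$, where $j=1,\dots,J$. Define $\hat W$ by $\langle\omega|\hat W|\omega\rangle=0$, $\langle\omega|\hat W|\Phi\rangle=\ell_p(z)$ and $\langle\hat W\rangle_\Phi=E$, with

$$
E=\sum_j|z_j-a_ju_j-\zeta+a_jz_0|^2+\sum_j|z_j+\zeta-\tau(s_j+s_j')|^2+|\ell_q(z)|^2.\tag{B2}
$$

This specifies a real symmetric matrix. We fix the global phase by $z_0=1$, and show that $\lambda=p/(2q)$.

*Lower bound on $f$.* For unimodular $\zeta$ near $i$, set $z_j=B_j(\zeta)$ and $u_j=\zeta z_j$. The first sum in Eq. (B2) then vanishes. Since $|z_j+\zeta|<2\tau$, we can choose $s_j,s_j'$ so that the second sum vanishes too. By Eq. (B1),

$$
E=\frac{|1+\zeta^2|^{2q}}{|A(\zeta)|^2},\qquad|\ell_p|=\frac{|1+\zeta^2|^p}{|A(\zeta)|}.
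$$

Taking $\zeta=i$ shows that $\mathcal F[\vec n^*]=0$, so $e=E$. As $E$ takes all small values along this curve, $f(x)\ge c\,x^{p/(2q)}$ for small $x$.

*Upper bound on $f$.* Consider any $\Phi\mapsto\vec n^*$ with small $E$. The second sum in Eq. (B2) gives $|z_j+\zeta|\le2\tau+\sqrt E$. Hence $|z_j-\zeta|^2=4-|z_j+\zeta|^2$ is bounded away from zero. The first sum gives $|z_j-\zeta+a_j|=a_j+O(\sqrt E)$.

For unimodular $z$ and $\zeta$, direct expansion shows that

$$
|z-\zeta+a_j|^2-a_j^2=-\frac{(z-\zeta)(1-a_j\zeta)\big(z-B_j(\zeta)\big)}{z\zeta}.
$$

It follows that $z_j=B_j(\zeta)+O(\sqrt E)$. Equation (B1) and $|\ell_q|\le\sqrt E$ now give $|1+\zeta^2|^q=O(\sqrt E)$. Using Eq. (B1) once more,

$$
|\ell_p|\le C|1+\zeta^2|^p+O(\sqrt E)=O\big(E^{p/(2q)}\big).
$$

Thus $\lambda=p/(2q)<1/2$, and Eq. (11) gives $\theta=q/(2q-p)$. A rational $\theta=m/n\in[1/2,1)$ is obtained with $q=m$ and $p=2m-n$. ∎
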